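\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitionintro}{Definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathit{BB}_\Gamma}
\newcommand{\D}[1]{\ensuremath{(\mathcal D_{#1})}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dehn functions of Bestvina--Brady groups]{A short proof of the classification of the Dehn functions of Bestvina--Brady groups}
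\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Garc\'ia-Mej\'ia and Migliorini showed that a finitely presented Bestvina--Brady group has Dehn function $n$, $n^2$, $n^3$ or $n^4$, and that the maximal joins in its defining graph decide which. We give a short proof of the full theorem. The upper bounds come from a Whitney decomposition of one explicit null-homotopy, defined by medians. The lower bounds come from winding numbers.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ determines a right-angled Artin group $A_\Gamma$ and a homomorphism $\varphi\colon A_\Gamma\to\Z$ taking the value $1$ on each standard generator. The kernel is the \emph{Bestvina--Brady group} $\BB$. Its finiteness properties reflect the topology of the flag complex $\Delta(\Gamma)$. In particular, it is finitely presented exactly when $\Delta(\Gamma)$ is simply connected \cite{BB}. In that case one can ask for its Dehn function $\delta_{\BB}$, which measures the area needed to fill loops of a given length.

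Dison showed that this function is at most quartic \cite{Dison}; see also \cite{ABDDY}. Brady found quadratic, cubic and quartic examples \cite{BRS}. Quadratic bounds were proved for Stallings' group by Dison, Elder, Riley and Young \cite{DERY}, and for all joins of three graphs by Carter and Forester \cite{CF}. Chang treated a family of triangulated discs \cite{Chang}. Finally, Chang, Garc\'ia-Mej\'ia and Migliorini determined $\delta_{\BB}$ for every $\Gamma$ \cite{CGM}. The purpose of this paper is to give a much shorter proof of their theorem.

\subsection{Main result}

Subgraphs are always induced. A graph is \emph{reducible} if it is the join of two nonempty subgraphs, and \emph{irreducible} if not. It is \emph{essentially $2$-reducible} if it is the join of two irreducible subgraphs that both have more than one vertex. A reducible subgraph of $\Gamma$ is \emph{maximal} if no larger subgraph is reducible.

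\begin{definitionintro}[\cite{CGM}]
Suppose that $\Delta(\Gamma)$ is simply connected. Property \D1 always holds for $\Gamma$, and the other three properties are as follows.
\begin{itemize}
\item[\D2] The graph $\Gamma$ is not a tree.
\item[\D3] Some maximal reducible subgraph of $\Gamma$ is essentially $2$-reducible.
\item[\D4] For some maximal reducible subgraph $\Lambda$ of $\Gamma$, the complex $\Delta(\Lambda)$ is not simply connected.
\end{itemize}
We write $d(\Gamma)$ for the largest $\alpha$ for which \D{\alpha} holds.
\end{definitionintro}

\begin{thmintro}[Chang--Garc\'ia-Mej\'ia--Migliorini]\label{main}
If $\Gamma$ is a finite simplicial graph with simply connected flag complex, then $\delta_{\BB}(n)\asymp n^{d(\Gamma)}$.
\end{thmintro}

Our proof takes as known the Dicks--Leary presentation of $\BB$, van Kampen's lemma, and the standard facts listed in Section~\ref{sec:prelim}. It uses no result of \cite{CGM} and no earlier estimate for $\delta_{\BB}$. In particular, it reproves the bounds of Dison and of Carter and Forester mentioned above.

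\subsection{Strategy of the proof}

For the upper bounds we fill a loop in $A_\Gamma$ and push the filling to the level $\varphi=0$. A path whose letters all commute with a generator $a$, called a \emph{colour}, can be pushed in the direction of $a$ at little cost. Changing colour at height $h$ requires a detour of length about $|h|$. The difficulty is to find a filling with few changes of colour far from level zero.

Given a loop $\gamma_0,\dots,\gamma_n$ based at the identity, we use the filling
\[
F(i,j)=\text{the longest common prefix of }\gamma_i,\gamma_{i+1},\dots,\gamma_j .
\]
We cut the parameter square $[0,n]^2$ into dyadic squares whose side $r$ is comparable to the height of their image. The key observation (Proposition~\ref{square}) is that each side of such a square needs only one colour, and that the square can be filled using one commutator and one change of colour. This costs $O(r^d)$, where $d=\max\{2,d(\Gamma)\}$. Since $\sum r^2=n^2$, the total is $O(n^d)$. This argument replaces the efficient words, the density estimates, the cutting along corridors, and the reductions to triangles and to $15$-coloured words in \cite{CGM}.

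For the lower bounds we take a flat in $A_\Gamma$ on which $\varphi$ has the shape of a pyramid, and the loop in which it meets level zero. For a vertex $v$ high on the pyramid, counting half-spaces gives a Lipschitz map $A_\Gamma\to\R^2$ under which the loop winds around a ball of radius $n$. This forces any filling to have on the order of $n^2$ vertices in half-spaces that branch off the flat at $v$. We then sum over $n$ choices of $v$ under \D3, and over $n^2$ choices under \D4. No analysis of corridors or annuli is needed.

Several ingredients are borrowed. Colours, pushdowns, and the fillings of bigons and commutators (Sections~\ref{sec:colour} and~\ref{sec:pieces}) are condensed from \cite[Sections 4 and 5.1]{CGM}, which builds on \cite{DL,Dison}. The sequences of generators that define our flat, the way maximality enters, and the choice between a diagonal and a full grid of vertices follow \cite[Section 6]{CGM}. The principle that a vertex of height $h$ in a flat can force area $h^2$ goes back to \cite{BRS,ABDDY}. Bowditch used medians to fill loops \cite[Proposition 8.2]{Bow}, and Young used Whitney-type decompositions to move fillings into a subspace \cite{Y13,Y14}. What we add is the filling $F$ with Proposition~\ref{square}, and the half-space count of Lemma~\ref{weights}.

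\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:colour} describes the pushdown. The upper bounds are Theorem~\ref{upper} and the lower bounds are Theorem~\ref{lower}. Together they prove Theorem~\ref{main} when $\Gamma$ is not a tree. For a tree, the presentation \eqref{DL} has no relations, so $\BB$ is free and $\delta_{\BB}(n)\asymp n$.

\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma$ is fixed and $\Delta(\Gamma)$ is simply connected. Constants implied by $O(\cdot)$ depend only on $\Gamma$.

\subsection{Graphs}\label{sec:graphs}

We identify a subgraph with its vertex set. A graph is irreducible if and only if its complement is connected. A reducible graph that is not essentially $2$-reducible is a cone or a join of three nonempty subgraphs. For nonempty $\Lambda_1$ and $\Lambda_2$, the complex $\Delta(\Lambda_1*\Lambda_2)=\Delta(\Lambda_1)*\Delta(\Lambda_2)$ is simply connected if and only if at least one of $\Lambda_1,\Lambda_2$ is connected.

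\subsection{Right-angled Artin groups and Bestvina--Brady groups}

The group $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Two generators commute only if they are equal or adjacent. We call $\varphi(x)$ the \emph{height} of $x$. We need the usual solution of the word problem \cite{Ser,Charney}.
\begin{itemize}
\item[(R)] A word of length $\ell$ that is trivial in $A_\Gamma$ can be reduced to the empty word by free cancellations and at most $\ell^2$ swaps of consecutive commuting letters.
\end{itemize}

For each oriented edge $(a,b)$ of $\Gamma$ take a letter $e_{ab}$, with the conventions $e_{ba}=e_{ab}^{-1}$ and $e_{aa}=1$. Let $S$ be the set of these letters. Dicks and Leary \cite{DL} proved that $e_{ab}\mapsto ab^{-1}$ induces an isomorphism
\begin{equation}\label{DL}
\langle\, S\mid e_{ab}e_{bc}=e_{ac}=e_{bc}e_{ab}\ \text{ for each triangle } a,b,c \text{ of }\Gamma\,\rangle\cong\BB .
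\end{equation}
If $a,b,c$ commute and are not all distinct, the same identities hold freely.

\subsection{Dehn functions}

A word $W$ in $S$ is \emph{null-homotopic} if it is trivial in $\BB$. Its area is the least $m$ such that $W$ is freely equal to a product of $m$ conjugates of relators of \eqref{DL} and their inverses. By van Kampen's lemma, this is also the least number of $2$-cells in a van Kampen diagram for $W$ \cite{Bridson}. The value $\delta_{\BB}(n)$ is the largest area of a null-homotopic word of length at most $n$. We write $f\preccurlyeq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\asymp g$ if also $g\preccurlyeq f$. Up to $\asymp$, the Dehn function is independent of the finite presentation.

We say that $W\sim W'$ \emph{at cost} $c$ if $WW'^{-1}$ is null-homotopic with area at most $c$. Costs add when such equivalences are chained or multiplied.

\subsection{Half-spaces}

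Let $X$ be the standard Cayley graph of $A_\Gamma$, with its metric $\dist$. It is the $1$-skeleton of a CAT(0) cube complex whose squares are the commutation relations \cite{Charney}. Each hyperplane of this complex partitions $A_\Gamma$ into two \emph{half-spaces}. Two hyperplanes \emph{cross} if each half-space of one meets each half-space of the other; we then also say that their half-spaces cross. The following facts are standard \cite{Sageev,Chepoi}.
\begin{itemize}
\item[(H1)] Exactly $\dist(x,y)$ hyperplanes separate $x$ from $y$. The one hyperplane separating the ends of an edge is \emph{dual} to it. Opposite sides of a square have the same dual hyperplane. All edges dual to a hyperplane carry the same generator, called the \emph{label} of the hyperplane and of its half-spaces.
\item[(H2)] The labels of crossing hyperplanes are adjacent in $\Gamma$.
\item[(H3)] Any three vertices have a \emph{median}: a vertex lying in every half-space that contains at least two of them.
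\end{itemize}
The \emph{support} $\supp p$ of a path or word is the set of generators occurring in it. By (H1), a geodesic only crosses hyperplanes that separate its endpoints. Its support is therefore contained in that of every path with the same endpoints.

Let $\cH(x)$ be the set of half-spaces that contain $x$ but not $1$. Then $\dist(x,y)=|\cH(x)\mathbin{\triangle}\cH(y)|$, and the median $z$ of $1,x,y$ satisfies
\begin{equation}\label{meet}
\cH(z)=\cH(x)\cap\cH(y).
\end{equation}

\section{Coloured paths and coloured diagrams}\label{sec:colour}

This section explains how to turn paths in $X$ into words in $S$. A \emph{colour} of an edge path $p$ is a generator that commutes with every element of $\supp p$. For $r\ge1$, we say that $p$ has \emph{size at most $r$} if its length is at most $r$ and $|\varphi|\le r$ on its vertices.

Fix a vertex $s_0$ of $\Gamma$ and, for each vertex $a$, a path $s_0=c_0,c_1,\dots,c_\ell=a$ in $\Gamma$. For $h\in\Z$, the \emph{transition word}
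\[
\tau_a(h)=e_{c_0c_1}^h\,e_{c_1c_2}^h\cdots e_{c_{\ell-1}c_\ell}^h
\]
represents $s_0^ha^{-h}$.

\begin{definition}[Pushdown]
Let $p$ be a path from $x$ to $y$ with label $s_1^{\epsilon_1}\cdots s_m^{\epsilon_m}$, where $\epsilon_i=\pm1$. Its \emph{pushdown} in a colour $a$ is the word
\[
[p]_a=\tau_a(\varphi(x))\;e_{s_1a}^{\epsilon_1}\cdots e_{s_ma}^{\epsilon_m}\;\tau_a(\varphi(y))^{-1}.
\]
\end{definition}

Up to free equality, $[pq]_a=[p]_a[q]_a$ and $[p^{-1}]_a=[p]_a^{-1}$, and constant paths have trivial pushdown. The word $[p]_a$ represents $s_0^{\varphi(x)}x^{-1}y\,s_0^{-\varphi(y)}$, whatever the colour.

\begin{lemma}\label{basic}
Let $p$ and $q$ be paths of size at most $r$.
\begin{enumerate}
\item If $p$ and $q$ have the same endpoints and a common colour $a$, then $[p]_a\sim[q]_a$ at cost $O(r^2)$.
\item If $a$ and $b$ are joined by a path in $\Gamma$ whose vertices are all colours of $p$, then $[p]_a\sim[p]_b$ at cost $O(r^2)$. This applies to any two colours when $p$ has length at most $1$.
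\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reduce the label of $pq^{-1}$ as in (R). A swap of $s^{\pm1}$ and $t^{\pm1}$ becomes a swap of $e_{sa}^{\pm1}$ and $e_{ta}^{\pm1}$ in the pushdown. This costs at most $2$, because $s,t,a$ commute.

(2) The path in $\Gamma$ can be taken simple, so it is enough to treat adjacent $a$ and $b$. Put $e=e_{ab}$. For each triangle $s,t,c$, the relations give $e_{st}^he_{tc}^h\sim e_{sc}^h$ at cost $O(h^2)$. Since $\Delta(\Gamma)$ is simply connected, the chosen path to $b$ can be changed into the chosen path to $a$ followed by the edge $(a,b)$, using a fixed finite sequence of backtracks and moves across triangles. Hence $\tau_b(h)\sim\tau_a(h)e^h$ at cost $O(h^2)$. Also $e_{sb}\sim e_{sa}e$ at cost $1$ for $s\in\supp p$. If $h$ and $h'$ are the heights of the endpoints of $p$, we obtain
\[
[p]_b\sim\tau_a(h)\;e^h\,(e_{s_1a}e)^{\epsilon_1}\cdots(e_{s_ma}e)^{\epsilon_m}\,e^{-h'}\;\tau_a(h')^{-1}
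\]
at cost $O(r^2)$. The $O(r)$ displayed letters $e^{\pm1}$ have exponent sum zero, and each commutes with each $e_{s_ia}$ at cost $2$. Cancelling them costs $O(r^2)$ and leaves $[p]_a$.

For the last assertion, two colours of an edge labelled $s$ are joined through $s$. For a constant path, every vertex of the connected graph $\Gamma$ is a colour.
\end{proof}

A \emph{coloured loop} is a loop $p_1\cdots p_m$ in $X$ with a chosen colour $a_i$ for each $p_i$. Its pushdown $[p_1]_{a_1}\cdots[p_m]_{a_m}$ is null-homotopic, and we call the area of this word the \emph{area} of the coloured loop.

A \emph{coloured diagram} is a disc cut into finitely many polygons, with a map from the $1$-skeleton to $X$ that sends each $1$-cell to a possibly constant path. We call these paths \emph{arcs}. Each arc is given two colours, one for each of its sides. The boundary of each polygon is then a coloured loop, and so is the boundary of the disc, seen from outside.

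\begin{lemma}\label{glue}
The area of the boundary of a coloured diagram is at most the sum of the areas of its polygons and of the numbers $\Area([p]_a[p]_b^{-1})$, where $p$ runs over the arcs and $a,b$ are the two colours of $p$.
\end{lemma}

\begin{proof}
Open each arc $p$ into a bigon with sides labelled $[p]_a$ and $[p]_b$. The boundary word of the resulting planar diagram is freely equal to a product of conjugates of the boundary words of its regions, one for each region.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Throughout this section, $d=\max\{2,d(\Gamma)\}$.

\begin{theorem}\label{upper}
We have $\delta_{\BB}(n)\preccurlyeq n^d$.
\end{theorem}

\subsection{Fundamental pieces}\label{sec:pieces}

Let $\Lambda$ be a maximal reducible subgraph. By Section~\ref{sec:graphs}, if $d=2$ then $\Lambda$ is a cone or a join of three nonempty subgraphs. If $d=3$ then $\Lambda$ is a join of two nonempty subgraphs, one of them connected. This is all we use about $d(\Gamma)$, and it enters only in the next two lemmas.

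\begin{lemma}[Bigons]\label{bigon}
Let $a$ and $b$ be colours of a path $p$ of size at most $r$. Then $[p]_a\sim[p]_b$ at cost $O(r^3)$, and at cost $O(r^2)$ if $d=2$. In all cases the cost is $O(r^d)$.
\end{lemma}

\begin{proof}
For the cubic bound, apply Lemma~\ref{basic}(2) to each edge of $p$.

Let $d=2$. By Lemma~\ref{basic}(2), we may assume that $p$ is not constant and that $a,b$ do not commute. Then $a,b\notin\supp p$, and the join $\{a,b\}*\supp p$ lies in a maximal reducible subgraph $\Lambda$. If $\Lambda$ is a cone, its apex is a colour of $p$ adjacent to $a$ and $b$, and Lemma~\ref{basic}(2) applies.

Otherwise $\Lambda=\Lambda_1*\Lambda_2*\Lambda_3$, with $a,b\in\Lambda_1$, say. Moving the letters in $\Lambda_3$ to the end turns $p$ into a path $p'p''$ of size at most $2r$, where $\supp p'\subseteq\Lambda_1\cup\Lambda_2$ and $\supp p''\subseteq\Lambda_3$. This costs $O(r^2)$ in either colour, by Lemma~\ref{basic}(1). Any vertex of $\Lambda_3$ is a colour of $p'$, any vertex of $\Lambda_2$ is a colour of $p''$, and both are adjacent to $a$ and $b$. Now apply Lemma~\ref{basic}(2) to $p'$ and to $p''$.
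\end{proof}

A \emph{rectangle} is a loop in $X$ labelled $[u,v]=uvu^{-1}v^{-1}$, where every vertex of $\supp u$ is adjacent to every vertex of $\supp v$.

\begin{lemma}[Commutators]\label{rectangle}
A rectangle of size at most $r$, with any colours on its four sides, has area $O(r^d)$.
\end{lemma}

\begin{proof}
If the four sides admit a common colour, recolour them by Lemma~\ref{bigon} and apply Lemma~\ref{basic}(1). This covers the case where $u$ or $v$ is empty. So we may assume that $\supp u*\supp v$ lies in a maximal reducible subgraph $\Lambda$, and that $\Lambda$ is not a cone. Write $\Lambda=\Lambda_1*\dots*\Lambda_k$ with nonempty factors, where $k=3$ if $d=2$, and $k=2$ otherwise. If $d=3$, choose $\Lambda_1$ connected.

At cost $O(r^2)$, reorder the letters on each side so that $u=u_1\cdots u_k$ and $v=v_1\cdots v_k$, with $u_i$ and $v_i$ supported in $\Lambda_i$. The rectangle now splits into $k^2$ rectangles $[u_i,v_j]$ of size $O(r)$, whose sides we colour with colours of $u$ and $v$. By Lemmas~\ref{glue} and~\ref{bigon}, it suffices to treat these. If there is a factor other than $\Lambda_i$ and $\Lambda_j$, then any of its vertices is a common colour for $[u_i,v_j]$. Up to exchanging $u$ and $v$, this leaves only $[u_1,v_2]$ with $d\ge3$ and $u_1$ nonempty.

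Cut this rectangle into at most $r$ strips $[s^{\pm1},v_2]$, one for each letter of $u_1$, and colour all sides of such a strip with $s$. Each strip has area $O(r^2)$ by Lemma~\ref{basic}(1). In Lemma~\ref{glue}, the $O(r)$ arcs labelled by letters of $u_1$ contribute $O(r^2)$ each, and the two outer copies of $v_2$ contribute $O(r^3)$. There are fewer than $r$ inner copies of $v_2$, and each has both its colours in $\Lambda_1$. Each contributes $O(r^3)$ by Lemma~\ref{bigon}. If $d=3$, each contributes only $O(r^2)$ by Lemma~\ref{basic}(2), because $\Lambda_1$ is connected and consists of colours of $v_2$. The total is $O(r^d)$.
\end{proof}

\subsection{A canonical null-homotopy}

Let $W=e_{a_1b_1}\cdots e_{a_mb_m}$ be a nonempty null-homotopic word. Let $\gamma_0,\dots,\gamma_{2m}$ be the vertices of the loop in $X$ that starts at $1$ and is labelled $a_1b_1^{-1}\cdots a_mb_m^{-1}$. Let $n$ be the power of $2$ with $2m\le n<4m$, and put $\gamma_i=1$ for $2m<i\le n$. Every $\gamma_i$ has height $0$ or $1$. For an interval $I$ of integers in $[0,n]$, put
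\[
\cH_I=\bigcap_{i\in I}\cH(\gamma_i).
\]

\begin{lemma}\label{cross}
If the intervals $I$ and $J$ intersect, then the label of any half-space in $\cH_I\setminus\cH_J$ is adjacent to the label of any half-space in $\cH_J\setminus\cH_I$.
\end{lemma}

\begin{proof}
Neither half-space contains $1$, and both contain $\gamma_i$ for $i\in I\cap J$. Some $\gamma_i$ with $i\in I$ lies only in the first, and some $\gamma_j$ with $j\in J$ lies only in the second. So they cross, and (H2) applies.
\end{proof}

Define a map $F$ from the lattice points of $[0,n]^2$ to $A_\Gamma$ by
\[
\cH(F(i,j))=\cH_{[i,j]}\quad\text{if } i\le j,\qquad\qquad F(i,j)=\gamma_i\quad\text{if } i\ge j.
\]
The vertex in the first formula exists by repeated use of \eqref{meet}, and the formulas agree when $i=j$.

Extending an interval by one point removes at most one half-space from $\cH_I$, since at most one hyperplane separates consecutive vertices of the loop. Hence $F$ sends neighbouring lattice points to equal or adjacent vertices. In particular, it sends lattice paths to paths, and $\varphi\circ F$ is $1$-Lipschitz for the $\ell^1$-metric. The bottom side of $[0,n]^2$ is sent to our loop, and the other three sides are sent to $1$.

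\begin{proposition}\label{square}
Let $Q=[i,i']\times[j,j']$ be a lattice square of side $r\ge1$ on which $2r<|\varphi\circ F|\le8r$. Then the four sides of $F(\partial Q)$ can be given one colour each so that the resulting coloured loop has area $O(r^d)$.
\end{proposition}

\begin{proof}
On and below the diagonal, $\varphi\circ F$ takes only the values $0$ and $1$. Hence $i'<j$. Put $I=[i,i']$, $M=[i',j]$ and $J=[j,j']$. The boundary of $Q$ gives two paths from $x=F(i,j')$ to $z=F(i',j)$, namely $pq'$ through $F(i',j')$ and $qp'$ through $F(i,j)$. Here $p,p'$ are the images of the horizontal sides and $q,q'$ those of the vertical sides; see Figure~\ref{fig}. The set $\cH(\cdot)$ grows along each of these paths, and the half-spaces they enter are as follows:
\begin{align*}
p&:\ \cH_{M\cup J}\setminus\cH_{I\cup M}, & p'&:\ \cH_M\setminus\cH_I,\\
q&:\ \cH_{I\cup M}\setminus\cH_{M\cup J}, & q'&:\ \cH_M\setminus\cH_J .
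\end{align*}
In each row the first set is contained in the second.

The set $\cH_I\setminus\cH_M$ is nonempty. Otherwise $F(i,j)$ would equal $F(i,i')$, which is within distance $r$ of $\gamma_i$, and we would have $|\varphi(F(i,j))|\le r+1\le2r$. Let $a$ be the label of a half-space in this set. By Lemma~\ref{cross}, it is a colour of $p'$ and of $p$. In the same way $F(i',j')\ne F(j,j')$, so $\cH_J\setminus\cH_M$ is nonempty and provides a colour $b$ of $q'$ and $q$.

Let $u$ and $v$ be the labels of $p$ and $q$. Lemma~\ref{cross}, applied to $I\cup M$ and $M\cup J$, shows that $[u,v]$ labels a rectangle $p\hat q\hat p^{-1}q^{-1}$, with fourth corner $y=xuv$. Let $\sigma$ be a geodesic from $y$ to $z$. The path $\hat p^{-1}p'$ has colour $a$, the path $\hat q^{-1}q'$ has colour $b$, and both run from $y$ to $z$. So $a$ and $b$ are both colours of $\sigma$. All these paths have size $O(r)$, and
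\[
[p]_a[q']_b\ \sim\ [p]_a[\hat q]_b[\sigma]_b\ \sim\ [q]_b[\hat p]_a[\sigma]_b\ \sim\ [q]_b[\hat p]_a[\sigma]_a\ \sim\ [q]_b[p']_a .
\]
The first and last steps use Lemma~\ref{basic}(1), the second uses Lemma~\ref{rectangle}, and the third uses Lemma~\ref{bigon}. Each costs $O(r^d)$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node (x) at (0,0) {$x$};
\node (xu) at (2.2,1.5) {$xu$};
\node (xv) at (2.2,-1.5) {$xv$};
\node (y) at (4.4,0) {$y$};
\node (z) at (7.6,0) {$z$};
\draw[->] (x) -- node[above left] {$p$} (xu);
\draw[->] (x) -- node[below left] {$q$} (xv);
\draw[->,dashed] (xu) -- node[below left] {$\hat q$} (y);
\draw[->,dashed] (xv) -- node[above left] {$\hat p$} (y);
\draw[->,dashed] (y) -- node[above,pos=.35] {$\sigma$} (z);
\draw[->] (xu) to[bend left=18] node[above] {$q'$} (z);
\draw[->] (xv) to[bend right=18] node[below] {$p'$} (z);
\end{tikzpicture}
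\caption{The loop $F(\partial Q)$ splits into a rectangle, an upper region of colour $b$, and a lower region of colour $a$.}
\label{fig}
\end{figure}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{upper}]
Start with $[0,n]^2$. Whenever a square of side $r>1$ contains a lattice point with $|\varphi\circ F|\le2r$, cut it into four equal squares. Call the squares left at the end \emph{tiles}, and write $r_Q$ for the side of a tile $Q$.

The initial square is cut, so a tile of side $r$ lies in a square of side $2r$ that contains a point with $|\varphi\circ F|\le4r$. Therefore $|\varphi\circ F|\le8r$ on the tile. If $r>1$, then also $|\varphi\circ F|>2r$ there, and we colour the sides of the tile by Proposition~\ref{square}. If $r=1$, each side is sent to an edge or a point, and we give it any of its colours. The pushdown then has bounded length, and so bounded area. Thus every tile $Q$ has area $O(r_Q^d)$.

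Tiles that meet the boundary of $[0,n]^2$ have side $1$, since the heights there are $0$ and $1$. On the outside, give the two edges labelled $a_kb_k^{-1}$ the colour $b_k$, and colour the constant arcs arbitrarily. The pushdown of the boundary is then $W$.

Because the tiles are dyadic, two tiles that meet in a segment do so in a whole side of the smaller one. So each arc of our coloured diagram is a whole side of some tile $Q$, and it contributes $O(r_Q^d)$ by Lemma~\ref{bigon}. Each tile accounts for at most four arcs in this way. By Lemma~\ref{glue},
\[
\Area(W)=O\Big(\sum_Q r_Q^d\Big)=O\Big(n^{d-2}\sum_Q r_Q^2\Big)=O(n^d)=O(|W|^d).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{lower}
If $\Gamma$ has property \D{\alpha} with $\alpha\in\{2,3,4\}$, then $\delta_{\BB}(n)\succcurlyeq n^\alpha$.
\end{theorem}

Let a nonempty null-homotopic word $W$ in $S$ label a loop with vertices $x_0,\dots,x_m=x_0$ in $\BB$. Fill the loop with a van Kampen diagram $D$ of least area, and let $P\subseteq\BB$ be the image of the vertex set of $D$. Every vertex of $D$ lies on a triangle or on the boundary, so
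\begin{equation}\label{count}
|P|\le3\Area(W)+|W|.
\end{equation}
It therefore suffices to find many points in $P$. We give $\R^2$ the $\ell^1$-norm, and take $n>3$ throughout.

\begin{lemma}\label{wind}
Let $\Phi\colon A_\Gamma\to\R^2$ be $1$-Lipschitz, and let $B$ be an open ball of radius $n$. If the closed polygon with vertices $\Phi(x_0),\dots,\Phi(x_m)$ avoids $B$ and winds once around it, then $\Phi$ sends at least $(n-3)^2/4$ points of $P$ into $B$.
\end{lemma}

\begin{proof}
Extend $\Phi$ affinely over the edges and triangles of $D$. Since $D$ is contractible, its image contains $B$. Letters of $S$ have length $2$ in $A_\Gamma$, so every point of the image is within distance $2$ of $\Phi(P)$. Thus the ball of radius $n-3$ concentric with $B$ is covered by closed balls of radius $2$ centred at points of $\Phi(P)\cap B$. Now compare areas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower} for $\alpha=2$]
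As $\Gamma$ is not a tree and $\Delta(\Gamma)$ is simply connected, $\Gamma$ contains a triangle $a,b,c$. Take $W=[e_{ac}^{2n},e_{bc}^{2n}]$, and let $\Phi$ record the exponent sums of $a$ and $b$. The polygon is a square of side $2n$, so Lemma~\ref{wind} and \eqref{count} give the bound.
\end{proof}

\subsection{A flat and its half-spaces}

Now let $\alpha\in\{3,4\}$, and let $\Lambda=\cA*\cB$ be a maximal reducible subgraph witnessing \D{\alpha}. If $\alpha=4$, both factors are disconnected. In that case we fix partitions $\cA=\cA^+\sqcup\cA^-$ and $\cB=\cB^+\sqcup\cB^-$, each into two nonempty parts with no edges between them. For either value of $\alpha$, the complement graphs of $\cA$ and $\cB$ are connected and have at least two vertices.

By repeating closed walks in these complements, we obtain sequences $(a_i)_{i\in\Z}$ in $\cA$ and $(b_j)_{j\in\Z}$ in $\cB$ with a common period $k$. We choose them so that consecutive terms do not commute and every vertex of the factor occurs. If $\alpha=4$, we shift the indices so that $a_0\in\cA^-$, $a_1\in\cA^+$, $b_0\in\cB^-$ and $b_1\in\cB^+$.

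Define $\lambda_i\in A_\Gamma$ by $\lambda_0=1$ and
\[
\lambda_{i-1}^{-1}\lambda_i=a_i\quad(i\le0),\qquad\qquad \lambda_{i-1}^{-1}\lambda_i=a_i^{-1}\quad(i\ge1).
\]
Define $\mu_j$ from $(b_j)$ in the same way. Put $N=5kn$, and consider the \emph{flat} consisting of the vertices
\[
E(i,j)=s_0^N\lambda_i\mu_j,\qquad\text{which have height }N-|i|-|j|.
\]
Take the vertices with $|i|+|j|=N$ in cyclic order. They lie in $\BB$, and consecutive ones differ by $(ab^{-1})^{\pm1}$ for some $a\in\cA$ and $b\in\cB$. They form our loop $W$, of length $4N$, and $P$ now refers to this loop.

For fixed $i$, the edges from $E(i-1,j)$ to $E(i,j)$ are all dual to one hyperplane $H_i$, with label $a_i$. Write $H_i^-$ and $H_i^+$ for its half-spaces containing $E(i-1,j)$ and $E(i,j)$ respectively. The hyperplanes $H_i$ and $H_{i+1}$ are distinct, and by (H2) they do not cross. The vertices $E(i-1,0)$, $E(i,0)$ and $E(i+1,0)$ occupy three of the four intersections of their half-spaces, so the fourth is empty. That is,
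\begin{equation}\label{nest}
H_{i+1}^+\subset H_i^+ .
\end{equation}
In particular, $E(i,j)\in H_m^+$ if and only if $i\ge m$. The second coordinate gives hyperplanes $K_j$ with labels $b_j$ and the same properties.

Call the $n^2$ vertices $E(2ki,2kj)$ with $1\le i,j\le n$ \emph{marked}. They have height at least $n$. We say that $x\in A_\Gamma$ is \emph{$H$-near} a marked vertex if fewer than $k$ of the hyperplanes $H_m$ separate the two, and we define \emph{$K$-near} likewise. A point can be $H$-near two marked vertices only if they have the same first coordinate, and $K$-near both only if they have the same second coordinate.

Fix a marked vertex $v=E(i_0,j_0)$. Let $\cM_v$ be the set of half-spaces that are maximal under inclusion among those avoiding $v$. By (H1), a half-space $\fh$ avoiding $v$ lies in only finitely many others that avoid $v$. So we can choose $\hat\fh\in\cM_v$ containing $\fh$. We make two observations.
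\begin{itemize}
\item[(M1)] Distinct members of $\cM_v$ that intersect must cross. Indeed, neither contains the other, and neither contains $v$.
\item[(M2)] The members of $\cM_v$ that meet the flat are $H_{i_0+1}^+$, $H_{i_0}^-$, $K_{j_0+1}^+$ and $K_{j_0}^-$. Each of these is maximal by (H1), because it contains a neighbour of $v$. Conversely, a half-space that avoids $v$ and meets the flat separates the ends of an edge of the flat. It is therefore some $H_m^\pm$ or $K_m^\pm$. By \eqref{nest} it lies in one of the four, and its intersection with the flat shows that it lies in only one.
\end{itemize}

\begin{lemma}\label{near}
Suppose that $\fm\in\cM_v$ misses the flat and has label $c$, and let $x\in\fm$. If $c\notin\cB$, then $x$ is $H$-near $v$. If $c\notin\cA$, then $x$ is $K$-near $v$.
\end{lemma}

\begin{proof}
Suppose that $H_m$ separates $x$ from $v$, and let $\fh$ be its half-space containing $x$. Then $\fm$ meets $\fh$. It also meets the complement of $\fh$, since $\fm$ is maximal and $\fm\ne\fh$. The complement of $\fm$ contains the flat, so it too meets both sides of $H_m$. By (H2), $c$ is adjacent to $a_m$.

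By \eqref{nest}, these indices $m$ are consecutive. If there are at least $k$ of them, then $c$ is adjacent to every vertex of $\cA$. The subgraph $\cA*(\cB\cup\{c\})$ is then reducible, and maximality of $\Lambda$ gives $c\in\cB$. The second assertion is symmetric.
\end{proof}

A \emph{weighting at $v$} is a map $\omega\colon\cM_v\to\{0,(\pm1,0),(0,\pm1)\}$ with two properties:
\begin{itemize}
\item the four half-spaces in (M2) have weights $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$, in that order;
\item half-spaces with opposite nonzero weights are disjoint.
\end{itemize}
In particular, a half-space of weight $0$ misses the flat.

\begin{lemma}\label{weights}
For every weighting at $v$, at least $(n-3)^2/4$ points of $P$ lie in the union of the half-spaces of weight $0$.
\end{lemma}

\begin{proof}
Define
\[
\Phi(x)=\sum_{\fh\,:\ x\in\fh,\ v\notin\fh}\omega(\hat\fh).
\]
Moving $x$ along an edge adds or removes one term, so $\Phi$ is $1$-Lipschitz. By (M2), we have $\Phi(E(i,j))=(i-i_0,j-j_0)$. Since $i_0+j_0+n\le N$, Lemma~\ref{wind} applies to the ball of radius $n$ about the origin. It gives at least $(n-3)^2/4$ points $x\in P$ with $\|\Phi(x)\|<n$.

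Such a point has height $0$, so the sum defining $\Phi(x)$ has $\dist(v,x)\ge\varphi(v)\ge n$ terms. All the half-spaces $\hat\fh$ that occur contain $x$, so no two nonzero terms are opposite. Hence $\|\Phi(x)\|$ is the number of nonzero terms, and some term must be $0$.
\end{proof}

\subsection{Cubic lower bound}

\begin{proof}[Proof of Theorem~\ref{lower} for $\alpha=3$]
At a marked vertex $v$, give the four half-spaces in (M2) their prescribed weights, and give weight $0$ to the other members of $\cM_v$. This is a weighting by \eqref{nest}. No generator lies in both $\cA$ and $\cB$. So Lemmas~\ref{weights} and~\ref{near} provide at least $(n-3)^2/4$ points of $P$ that are $H$-near or $K$-near $v$.

Let $v$ run over the $n$ marked vertices $E(2ki,2ki)$. Each point of $P$ is counted at most twice, so $|P|\ge n(n-3)^2/8$. Since $|W|=20kn$, the bound follows from \eqref{count}.
\end{proof}

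\subsection{Quartic lower bound}

\begin{proof}[Proof of Theorem~\ref{lower} for $\alpha=4$]
At a marked vertex $v$, give a member of $\cM_v$ the weight $(\pm1,0)$ if its label is in $\cA^\pm$, the weight $(0,\pm1)$ if its label is in $\cB^\pm$, and the weight $0$ if its label is outside $\Lambda$. The half-spaces in (M2) have labels $a_1,a_0,b_1,b_0$, so they receive the prescribed weights. Half-spaces with opposite nonzero weights have distinct non-adjacent labels, so they are disjoint by (M1) and (H2). Thus we have a weighting. Lemmas~\ref{weights} and~\ref{near} provide at least $(n-3)^2/4$ points of $P$ that are both $H$-near and $K$-near $v$.

Let $v$ run over all $n^2$ marked vertices. No point of $P$ is counted twice, so $|P|\ge n^2(n-3)^2/4$. Again \eqref{count} gives the bound. This completes the proof of Theorem~\ref{lower}, and hence of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{ABDDY13}

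\bibitem[ABDDY13]{ABDDY} A.~Abrams, N.~Brady, P.~Dani, M.~Duchin and R.~Young, \emph{Pushing fillings in right-angled Artin groups}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 663--688.

\bibitem[BB97]{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[Bow13]{Bow} B.~H. Bowditch, \emph{Coarse median spaces and groups}, Pacific J. Math. \textbf{261} (2013), 53--93.

\bibitem[BRS07]{BRS} N.~Brady, T.~Riley and H.~Short, \emph{The geometry of the word problem for finitely generated groups}, Advanced Courses in Mathematics, CRM Barcelona, Birkh\"auser, 2007.

\bibitem[Bri02]{Bridson} M.~R. Bridson, \emph{The geometry of the word problem}, in: Invitations to geometry and topology, Oxford University Press, 2002, 29--91.

\bibitem[CF17]{CF} W.~Carter and M.~Forester, \emph{The Dehn functions of Stallings--Bieri groups}, Math. Ann. \textbf{368} (2017), 671--683.

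\bibitem[Cha21]{Chang} Y.-C. Chang, \emph{Identifying Dehn functions of Bestvina--Brady groups from their defining graphs}, Geom. Dedicata \textbf{214} (2021), 211--239.

\bibitem[CGM26]{CGM} Y.-C. Chang, J.~Garc\'ia-Mej\'ia and M.~Migliorini, \emph{Complete classification of the Dehn functions of Bestvina--Brady groups}, Geom. Funct. Anal. \textbf{36} (2026), 1--58; arXiv:2507.07566.

\bibitem[Cha07]{Charney} R.~Charney, \emph{An introduction to right-angled Artin groups}, Geom. Dedicata \textbf{125} (2007), 141--158.

\bibitem[Che00]{Chepoi} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[DL99]{DL} W.~Dicks and I.~J. Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), 343--348.

\bibitem[Dis08]{Dison} W.~Dison, \emph{An isoperimetric function for Bestvina--Brady groups}, Bull. Lond. Math. Soc. \textbf{40} (2008), 384--394.

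\bibitem[DERY09]{DERY} W.~Dison, M.~Elder, T.~R. Riley and R.~Young, \emph{The Dehn function of Stallings' group}, Geom. Funct. Anal. \textbf{19} (2009), 406--422.

\bibitem[Sag95]{Sageev} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem[Ser89]{Ser} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem[You13]{Y13} R.~Young, \emph{The Dehn function of $\mathrm{SL}(n;\Z)$}, Ann. of Math. (2) \textbf{177} (2013), 969--1027.

\bibitem[You14]{Y14} R.~Young, \emph{Lipschitz connectivity and filling invariants in solvable groups and buildings}, Geom. Topol. \textbf{18} (2014), 2375--2417.

\end{thebibliography}

\end{document}
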